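\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\tm}{\operatorname{time}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\spacetime}[2]{$\langle #1_{space},\, #2_{time}\rangle$}

\title{Linear-Space Vertex-Label Distance Oracles\\ for Directed Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study approximate distance queries from a vertex to the nearest vertex with a given label. For every fixed $\eps>0$, we show that a directed planar graph with $n$ labeled vertices and arc lengths between $1$ and $N$ can be stored in $O(n)$ words so that such a query is answered within a factor $1+\eps$ in $O(\lg\lg(nN))$ time. The best previous oracle, due to Mozes and Skop, uses $O(n\lg n\lg(nN))$ words and $O(\lg\lg n\lg\lg(nN))$ time. Linear space is new even for vertex-vertex queries. When $N$ is polynomial in $n$, both the space and the query time are optimal. Our preprocessing takes expected polynomial time.
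\end{abstract}

\section{Introduction}

A cyclist gets a flat tire in a city of one-way streets and asks her phone for the nearest repair shop. The map is known in advance, and so are the locations of repair shops, pharmacies and train stations. Her position, and the kind of place she needs, become known only when she asks. The phone has little memory and should respond at once.

We model the map as a directed planar graph whose vertices carry labels. A \emph{vertex-label distance oracle} receives a vertex $u$ and a label $\lambda$, and reports the distance from $u$ to the nearest vertex labeled $\lambda$. It has \emph{stretch} $1+\eps$ if the answer always lies between this distance and $1+\eps$ times this distance. Giving each vertex its own label yields the usual \emph{vertex-vertex} problem. We write \spacetime{S}{T} for an oracle that occupies $S$ words and answers in time $T$. Throughout, $\eps$ is a fixed constant, arc lengths lie between $1$ and $N$, and a word is long enough to hold a distance.

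\paragraph{Our results and approach}
We give a $(1+\eps)$-stretch \spacetime{O(n)}{O(\lg\lg(nN))} vertex-label oracle for directed planar graphs (Theorem~\ref{thm:main}). The previous bound was \spacetime{O(n\lg n\lg(nN))}{O(\lg\lg n\lg\lg(nN))}, by Mozes and Skop~\cite{MS}. Our space bound also improves on the best vertex-vertex oracle for these graphs, that of Le and Wulff-Nilsen~\cite{LW}, at the same query time. The query time is optimal for all $N\le 2^{\lg^{O(1)}n}$, even among oracles with near-linear space (Theorem~\ref{thm:lower}). In two respects we do not match~\cite{MS}: our preprocessing time is polynomial instead of near-linear, and we do not track the dependence on $\eps$.

The oracle of~\cite{MS} follows Thorup~\cite{Thorup} in decomposing the graph separately for each distance scale. Every label is stored again at every scale, and a query searches for the label again at every scale it visits. Directed graphs seem to force this, since a separator made of a few short directed paths at one scale may be useless at another.

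Our main contribution is a single spanning tree, chosen independently of the labels, that serves all scales at once. Apart from a small exceptional set, the vertices of any label can be divided into small groups, so that one predecessor search along the tour of the tree finds four groups that suffice for the query. The paths of this tree may change direction very often, so they cannot be used as separators. We show that they can be deformed into few short directed paths, and that the deformation hardly changes which vertices are separated. The deformed paths are never stored.

We use this reduction twice. The first application leaves groups of polylogarithmic size. The second, applied to a few consecutive scales at a time, leaves groups so small that Thorup's technique can handle them with $O(1)$ bits per vertex per scale. Exceptional vertices are rare enough to be stored in less compact structures.

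\section{Related Work}

Thorup~\cite{Thorup} gave a \spacetime{O(n\lg n\lg(nN))}{O(\lg\lg(nN))} vertex-vertex oracle of stretch $1+\eps$ for directed planar graphs. Le and Wulff-Nilsen~\cite{LW} lowered the space to $O(n\lg(nN)\lg^{(k)}n/\lg\lg\lg(nN))$ for any constant $k$. In the undirected case they achieved \spacetime{O(n)}{O(1)}, improving on~\cite{Thorup,Klein}. We borrow their ideas of naming vertices locally within small pieces, and of keeping fast structures for only a sparse set of scales. Exact oracles with polylogarithmic query time currently use $n^{1+o(1)}$ space; see Mozes and Prigan~\cite{MP}.

Vertex-label oracles were introduced by Hermelin, Levy, Weimann and Yuster~\cite{HLWY}. For general undirected graphs see also Chechik~\cite{Chechik} and Neiman and Spector~\cite{NSp}. For undirected planar graphs, Li, Ma and Ning~\cite{LMN} gave an approximate oracle, and Evald, Fredslund-Hansen and Wulff-Nilsen~\cite{EFW} gave an exact one. Laish and Mozes~\cite{LM} allowed labels to change. For trees, Gawrychowski, Landau, Mozes and Weimann~\cite{GLMW} obtained \spacetime{O(n)}{O(\lg\lg n)} and proved it optimal for exact answers. Their structure can be combined with the tree covers of Chang et al.~\cite{CCLMST} to handle undirected planar graphs. This route relies on the symmetry of distances.

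Several of our tools adapt known ideas. Section~\ref{sec:partition} grows balls of random radius around shortest paths and cuts them into layers, as in~\cite{KPR,AGGNT,KK}. The property that a short path is spanned by few clusters is modeled on shortcut partitions~\cite{CCLMST} and their analogues for string graphs~\cite{CCTZ,Davies}. Assembling a spanning tree from nested clusters goes back to Alon, Karp, Peleg and West~\cite{AKPW}. Reducing nearest neighbor search to predecessor search in a fixed order is the idea behind locality-sensitive orderings~\cite{CHJ}.

\section{Preliminaries}

Let $G$ be a directed planar graph with $n$ vertices and integer arc lengths between $1$ and $N$. (Real lengths in $[1,N]$ can be rounded first.) We write $\delta_H(u,v)$ for distance in a graph $H$, and $\delta_H(u,S)=\min_{v\in S}\delta_H(u,v)$. The subscript is omitted when the graph is clear. The members of a target set $S$ are called \emph{sites}. Connectivity, trees, cycles and faces refer to the underlying undirected \emph{edges}.

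We work in the word RAM with words of $\Theta(\lg(nN))$ bits. We take $\eps$ to be a small power of two and prove stretch $1+O(\eps)$. The constant in $O(\eps)$ is absolute, while other constants may depend on $\eps$. We use static dictionaries with constant query time~\cite{FKS}, and $y$-fast tries~\cite{Willard}, which find predecessors among $O(\lg n)$-bit keys in $O(\lg\lg n)$ time. Both use $O(1)$ words per key.

If $u$ itself has the queried label we answer $0$, so from now on the distance sought is positive. We may assume that $G$ is a simple plane triangulation of bounded degree, in which some edges carry no arc. To see this, multiply all lengths by a sufficiently large $\Theta(n/\eps)$. Replace each vertex by a path of copies, one per incident edge, joined by unit arcs in both directions, and leave the label on one copy. Then triangulate with arc-free edges, keeping the degree bounded~\cite{KB}. This changes $n$ and $\lg(nN)$ by constant factors, and positive distances by a factor of at most $1+\eps$.

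Fix integers $\sigma\mid b\mid B$ such that
\[
B=\Theta(\lg(nN)),\qquad \lg B\le b\le 2\lg B,\qquad 2^\sigma=\Theta(b^{1/4}),
\]
where $B$ exceeds a large constant and every finite distance is at most $2^{B-2}$. Our goal is $O(nB)$ bits of space and $O(b)$ query time. A \emph{scale} is a power of two between $1$ and $2^{B+O(1)}$. It is \emph{fine} if it is a power of $2^\sigma$, and \emph{coarse} if it is a power of $2^b$.

A \emph{scale-$\alpha$ estimate} of a distance $d$ is a number that is at least $d$, and is at most $d+O(\eps)\alpha$ whenever $d\le\alpha$. If the estimate is at most $\alpha/2$ then $d\le\alpha/2$, and otherwise $d>\alpha/4$. So, for $1\le d<\infty$, binary search in an increasing sequence of scales from $1$ to $2^B$ finds consecutive members $\alpha<\alpha'$ with $\alpha/4<d\le\alpha'/2$.

\paragraph{Short paths}
A directed path of length at most $\alpha$, possibly a single vertex, is \emph{$\alpha$-short}. An undirected path has \emph{$\alpha$-depth} at most $D$ if deleting some of its edges leaves at most $D$ paths, each $\alpha$-short in one of its two directions. A rooted tree has $\alpha$-depth at most $D$ if all its root paths do. An $\alpha$-short path has $(\alpha/k)$-depth $O(k)$. The next lemma is a form of Thorup's covering connections.

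\begin{lemma}\label{lem:conn}
Let $Q$ be an $\alpha$-short path in a directed graph, $Z\subseteq V(Q)$, $S$ a set of sites, and $0<\eta\le\alpha$. There is a set $Z'\subseteq Z$ of size $O(\alpha/\eta)$ such that every $q\in Z$ with $\delta(q,S)\le2\alpha$ has some $q'\in Z'$ with $\delta(q,q')+\delta(q',S)\le\delta(q,S)+\eta$.
\end{lemma}
\begin{proof}
Let $\pos(q)$ be the length of $Q$ up to $q$, and let $g(q)=\pos(q)+\delta(q,S)$. For the vertices in question, $0\le g\le3\alpha$. Classify them by $\lfloor g/\eta\rfloor$ and keep the last vertex of each class. If $q'$ is last in the class of $q$, then
$\delta(q,q')+\delta(q',S)\le g(q')-\pos(q)\le\delta(q,S)+\eta$.
\end{proof}

Take $Z=V(Q)$, and choose a nearest site for each vertex of $Z'$. We call these sites the \emph{$\eta$-witnesses} of $Q$. If a shortest path from $u$ to $S$ is $\alpha$-short and meets $Q$, then some witness is within distance $\delta(u,S)+\eta$ of $u$.

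\paragraph{Tours and regions}
A \emph{corner} is an incidence of a vertex and a face. Walking around a rooted tree $T\subseteq G$, starting at the root, lists the corners of its vertices. This is the \emph{tour} of $T$. Consecutive corners lie either in one face, at the two ends of an edge of $T$, or at one vertex, on the two sides of an edge not in $T$. We identify a corner with its position in the tour, and write $\tm(v)$ for the first corner of $v$. The tour of a subtree is a cyclic subsequence of the tour of $T$.

If $T$ is spanning, the edges not in $T$ form a spanning tree $T^*$ of the dual graph, with maximum degree three. We root $T^*$ at the face of the first corner. The tour is then a closed walk in both $T$ and $T^*$, and it uses each of their edges twice.

The \emph{closure} of a set of tree nodes consists of the lowest common ancestors (LCAs) of all pairs of its nodes, equal or not. It has at most twice as many nodes, and it is \emph{closed} under LCAs. If $M$ is closed, each component of the tree minus $M$ is joined to $M$ by at most two edges. In $T$ or $T^*$, the corners of such a component therefore form at most two cyclic intervals of the tour.

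\begin{lemma}\label{lem:split}
Suppose that $k$ items are placed on the nodes of a rooted tree, and let $t\ge1$. There is a closed set $M$ of $O(k/t)$ nodes, each an LCA of two nodes holding items, such that each component of the tree minus $M$ holds at most $t$ items.
\end{lemma}
\begin{proof}
Repeatedly mark a deepest node whose remaining subtree holds more than $t$ items, and delete that subtree. Such a node holds an item or has items below two of its children. Let $M$ be the closure of the marked nodes.
\end{proof}

For a closed set $M$ of nodes of $T^*$, the \emph{regions} are the components of $T^*-M$ and the single faces in $M$. A sorted sequence of \emph{breakpoints} divides an ordered set into \emph{cells}, namely the breakpoints themselves and the gaps that they leave. If the breakpoints are the corners of the faces in $M$, each cell of the tour lies in one region.

\begin{lemma}\label{lem:frame}
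Let $F$ be a rooted spanning forest and $R$ a set of faces. Let $Y(R)$ consist of the endpoints of the edges that are not in $F$ and have exactly one side in $R$. A path from a vertex incident to a face in $R$ to a vertex incident to a face not in $R$ meets the root path of some vertex of $Y(R)$.
\end{lemma}
\begin{proof}
Adjacent vertices share a face, so some vertex $x$ of the path is incident to faces of both kinds. The edges with exactly one side in $R$ form a subgraph with even degrees that contains $x$. Descend from $x$ in $F$ along these edges for as long as possible. The final vertex has at least two such edges, and at most one of them is in $F$.
\end{proof}

\paragraph{Compact representations}
An \emph{$r$-division}~\cite{Frederickson} partitions the edges into $O(\lceil n/r\rceil)$ \emph{pieces}. Each piece has $O(r)$ vertices, of which $O(\sqrt r)$ are \emph{boundary} vertices, shared with other pieces. Fix a $b^8$-division into \emph{micro} pieces and a $B^8$-division into \emph{mini} pieces. In each division, assign every vertex to a piece that contains it. Tables of $O(n)$ words translate between global names, local names within a piece, and ranks among the boundary vertices. If $r\ge n$, there is one piece and no boundary, and we omit all data concerning the boundary.

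Given a spanning tree $T$ and a set of sites $S$, call a corner \emph{derived from $S$} if it is obtained from the first corners of the root and of $O(1)$ sites by $O(1)$ of the following operations:
\begin{itemize}
\item move to a specified corner of the same vertex or of the same face;
\item given two corners, move to a corner of the LCA of their vertices in $T$, or of their faces in $T^*$.
\end{itemize}
A derived corner is described by $O(1)$ indices into $S$ and $O(1)$ further bits.

\begin{lemma}\label{lem:keys}
Let $F$ be a rooted spanning forest of $G$. Let $\ell$ be an integer function on the vertices that is zero at the roots and changes by at most one along each edge of $F$. With $O(n\lg b)$ bits we can find, in constant time, the root of a vertex $v$, the value $\tm(v)$ in the tour of its tree, and $\ell(v)$. If $F$ is a tree, we can also evaluate derived corners in constant time.
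\end{lemma}
\begin{proof}
Walk backwards along the tour from the first corner of $v$, until reaching either a corner of a micro boundary vertex or the start of the tour. The walk stays in the micro piece of $v$, so it takes $O(b^8)$ steps. Store a local name for its last corner, the number of steps, and the change in $\ell$. This takes $O(\lg b)$ bits. Do the same, with mini pieces, for the $O(n/b^4)$ corners of micro boundary vertices, using $O(b)$ bits each. For the $O(n/B^4)$ corners of mini boundary vertices, store the answers explicitly.

If $F$ is a tree, attach the corners as leaves to their vertices in $F$, and also to their faces in $F^*$, in tour order. Store both ordered trees in $O(n)$ bits, with constant-time parent, child, LCA, leaf-rank and leaf-select operations~\cite{NS}.
\end{proof}

\begin{lemma}\label{lem:pred}
Suppose that each of $z\le B^{O(1)}$ sorted keys of $O(\lg n)$ bits can be computed from its rank in constant time. An index of $O(zb)$ bits supports predecessor search in constant time.
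\end{lemma}
\begin{proof}
For $z\le\lg^{O(1)}n$ this is the succinct string B-tree of Grossi et al.~\cite{GORR}, which uses $O(\lg\lg n)$ bits per key, reads $O(1)$ keys per search, and shares a table of $o(n)$ bits among all instances. This covers the case $B\le\lg^2n$. Otherwise, store every $\lceil\lg n\rceil$th key explicitly. A word holds $\Omega(\sqrt B)$ keys, which can be compared with the query in parallel~\cite{FW}, so a B-tree of constant depth searches the stored keys. Use~\cite{GORR} between consecutive stored keys.
\end{proof}

\section{A Vertex-Vertex Oracle in Linear Space}\label{sec:vv}

We first recall Thorup's layering, in a form that suits our needs. We then use it to obtain scale-$\alpha$ estimates from $O(n)$ bits per scale.

\subsection{Layers and cells}\label{sec:layers}

Let $H$ be a connected graph, $\alpha$ a scale, and $U$ a nonempty set of vertices. A \emph{round of growth} enlarges $U$ in three steps:
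\begin{enumerate}
\item add all $x$ with $\delta_H(U,x)\le\alpha$, attaching them by a shortest-path forest out of $U$;
\item add all $x$ with $\delta_H(x,U)\le\alpha$, attaching them by a shortest-path forest into the current $U$;
\item add all neighbors of the current $U$, attaching each by an edge.
\end{enumerate}
An $\alpha$-short path of $H$ that meets $U$ before a round is contained in $U$ after it.

Growing from a single root produces a spanning tree, the \emph{layer tree} of $H$. The \emph{layer} $\ell(x)$ is the round in which $x$ is added. Two vertices on a common edge, or on a common $\alpha$-short path, differ in layer by at most one. Layers do not decrease along a root path, and the part of a root path in one layer has $\alpha$-depth at most three.

\begin{lemma}\label{lem:cells}
Let $T$ be the layer tree of a triangulated planar graph at scale $\alpha$, let $S$ be a set of sites, and let $t\ge1$. There are $O(1+|S|/t)$ breakpoints, each a pair consisting of the layer of a site and a corner derived from $S$, with the following property. Order pairs lexicographically, and let the \emph{cells of $u$} be the cells containing $(\ell(u)+i,\tm(u))$ for $i\in\{-1,0,1\}$. Each cell can be given $O(t)$ \emph{own sites} and $O(1)$ $\alpha$-short \emph{frame paths}, so that every $\alpha$-short path from $u$ to a site ends at an own site, or meets a frame path, of a cell of $u$.
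\end{lemma}
\begin{proof}
Call a layer heavy if it has more than $t$ sites. Group the other layers that have sites into $O(1+|S|/t)$ consecutive bands of at most $2t$ sites each. Start each band and each heavy layer with a breakpoint whose corner is the first corner of the tour. The cells of a band own all the sites of the band.

For a heavy layer $j$, place each of its sites on the face of its first corner, and apply Lemma~\ref{lem:split} to $T^*$. Add a breakpoint $(j,c)$ for every corner $c$ of a face in the resulting set $M$. A cell in region $R$ owns the sites placed in $R$. Its frame paths cover the parts in layers $j-1,j,j+1$ of the root paths of $Y(R)$. Since $|Y(R)|\le6$, a constant number of paths suffices. An $\alpha$-short path from $u$ to a site in layer $j$ stays in these three layers. Lemma~\ref{lem:frame}, applied to the region containing $\tm(u)$, completes the proof.
\end{proof}

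The \emph{candidates} of a cell are its own sites together with the $\eta$-witnesses of its frame paths. There are $O(t+\alpha/\eta)$ of them. If $\delta(u,S)\le\alpha$, then a candidate of a cell of $u$ is within distance $\delta(u,S)+\eta$ of $u$.

\begin{lemma}\label{lem:hubs}
Let $H$ be a directed planar graph, $S$ a set of sites, and $\alpha$ a scale. There is a set of $O(|S|^{3/2})$ vertices, called \emph{hubs}, of which $O(1)$ are assigned to each vertex $u$, such that for every $v\in S$ with $\delta_H(u,v)\le\alpha$, some hub $z$ of $u$ satisfies $\delta_H(u,z)+\delta_H(z,v)\le\delta_H(u,v)+\eps\alpha$.
\end{lemma}
\begin{proof}
Triangulate $H$ with arc-free edges. Apply Lemma~\ref{lem:cells} to $S$ with $t=\sqrt{|S|}$, and then to the own sites of each cell with $t=1$. Pair each frame path with every site of the application that produced it. This gives $O(|S|^{3/2})$ pairs. For each pair $(Q,v)$, apply Lemma~\ref{lem:conn} with site set $\{v\}$ and $\eta=\eps\alpha/2$. Let $Z_Q$ be the set of all vertices thus selected on $Q$. The hubs are $S$ and the sets $Z_Q$.

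A vertex $u$ has three cells in the first application, and three in the second application within each of these. Assign to $u$ the own sites of the latter nine cells. For each frame path $Q$ of the twelve cells, also assign the $O(1)$ vertices given by Lemma~\ref{lem:conn} in the reversed graph, with $Z=Z_Q$, site set $\{u\}$, and the same $\eta$.

If $v$ is not assigned to $u$, a shortest $u$-to-$v$ path meets one of these paths $Q$ that is paired with $v$. Rerouting it through $Z_Q$ costs at most $\eta$, and rerouting it through a hub of $u$ costs at most $\eta$ more.
\end{proof}

\subsection{Estimates at every scale}

We need the following form of Thorup's oracle.

\begin{lemma}[{\cite[Section 3]{Thorup}; see also~\cite[Section 4]{MS}}]\label{lem:thorup}
For any scale $\alpha$, the vertices of an $m$-vertex directed planar graph can be given \emph{tags} of $O(\lg^2m)$ bits, so that the tags of $u$ and $v$ yield a scale-$\alpha$ estimate of $\delta(u,v)$ in constant time.
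\end{lemma}

A tag holds the position of a vertex in $O(1)$ decomposition trees, and its connections to $O(\lg m)$ separator paths. Each entry takes $O(\lg m)$ bits once arcs longer than $\alpha$ are deleted and lengths are rounded up to multiples of $\eps\alpha/m$.

\begin{lemma}\label{lem:vv}
There is a structure of $O(nB)$ bits that, given $u$, $v$ and any scale $\alpha$, returns a scale-$\alpha$ estimate of $\delta(u,v)$ in constant time.
\end{lemma}
\begin{proof}
Consider either division. Apply Lemma~\ref{lem:hubs} to each piece and to its reversal, with the boundary vertices as sites, obtaining \emph{out-hubs} and \emph{in-hubs}. Let $P$ and $P'$ be the pieces of $u$ and $v$, and suppose that $\delta(u,v)\le\alpha$. If a shortest $u$-to-$v$ path has no boundary vertex, it lies in $P=P'$. Otherwise, splitting it at its first and last boundary vertices gives an out-hub $z$ of $u$ and an in-hub $z'$ of $v$ with
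\begin{equation}\label{eq:hubs}
\delta_P(u,z)+\delta(z,z')+\delta_{P'}(z',v)\le\delta(u,v)+2\eps\alpha .
\end{equation}

We begin with the mini pieces. At each scale $\alpha$, each of the $O(B^6)$ hubs of a mini piece stores its tag for $G$ at scale $2\alpha$. This takes $O(n)$ bits per scale. Define the \emph{$\alpha$-record} of a vertex to consist of its tag for its mini piece, and the local indices of its hubs with their distances. Distances are rounded up to multiples of $\eps\alpha$, and those above $2\alpha$ are discarded. A record has $O(b^2)$ bits. By~\eqref{eq:hubs}, the $\alpha$-records of two vertices yield a scale-$\alpha$ estimate in constant time. We store records only for hubs of micro pieces.

Now let $P$ be a micro piece. Call a scale \emph{relevant} to $P$ if it is $1$, or the least scale not smaller than some finite distance in $P$. There are $O(b^{16})$ relevant scales. For any scale $\alpha$, let $\alpha^*$ be the largest relevant scale that is at most $\alpha$. Every distance in $P$ that is at most $\alpha$ is at most $\alpha^*$, so the hubs for $\alpha^*$ also serve for $\alpha$. We store:
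\begin{enumerate}
\item for each micro piece and each $\alpha$, the scale $\alpha^*$ and its rank among the relevant scales;
\item for each vertex and each scale relevant to its micro piece, the local indices of its hubs and their rounded distances;
\item for each micro piece and each $\alpha$, the local names and the $2\alpha$-records of the $O(b^6)$ hubs for $\alpha^*$;
\item for each pair of vertices of a micro piece, their distance in the piece, rounded up to a power of $1+\eps$.
\end{enumerate}
Items 1 and 3 take $O(n)$ bits per scale. Items 2 and 4 take $b^{O(1)}=O(B)$ bits per vertex. All entries have fixed sizes and are addressed directly. A query returns the minimum of item 4, if it applies, and of the $O(1)$ estimates given by~\eqref{eq:hubs}.
\end{proof}

Binary search over all scales now gives the following.

\begin{theorem}\label{thm:vv}
For fixed $\eps>0$, every directed planar graph has a $(1+\eps)$-stretch \spacetime{O(n)}{O(\lg\lg(nN))} vertex-vertex distance oracle.
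\end{theorem}

\section{One Spanning Tree for Many Scales}\label{sec:tree}

This section proves the reduction on which the vertex-label oracle rests. Note that the tree in the statement does not depend on the sites.

\begin{lemma}\label{lem:reduce}
Let $\alpha_1<\dots<\alpha_h$ be consecutive scales, and let $y\ge5$. There are an integer $t=(yhb)^{O(1)}$ and a random rooted spanning tree $T$ of $G$ with the following property. For every set $S$ of more than $t$ sites, one can choose
\begin{enumerate}
\item an \emph{exceptional set} $X\subseteq S$ of expected size $O(|S|/y)$,
\item $O(|S|/t)$ disjoint \emph{groups} of at most $t$ sites each, and
\item $O(|S|/t)$ breakpoints in the tour of $T$, all derived from $S$, and a list of at most four groups for each cell,
\end{enumerate}
such that for every $u$ with $\alpha_1/4\le\delta(u,S)\le\alpha_h$, either $X$ or a group listed for the cell of $\tm(u)$ contains a site within distance $(1+\eps)\delta(u,S)$ of $u$.
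\end{lemma}

\subsection{A random partition}\label{sec:partition}

The \emph{quotient} of a graph by a partition into connected clusters is the unweighted undirected graph obtained by contracting the clusters.

\begin{lemma}\label{lem:partition}
Let $K$ be a connected induced subgraph of $G$, $\alpha$ a scale, and $0<p\le1/5$. There is a random partition of $K$ into clusters, each cluster $A$ having a rooted spanning tree $\tau_A$ of $\alpha$-depth at most $D=O(b/p^3)$, such that:
\begin{enumerate}
\item[(a)] for each vertex $x$, with probability at least $1-p$, all $\alpha$-short paths of $K$ through $x$ lie in one cluster;
\item[(b)] for each $\alpha$-short path of $K$, the expected distance in the quotient between the clusters of its ends is $O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We recurse on connected induced subgraphs $H$, starting with $K$. By the fundamental cycle separator theorem~\cite{LT}, the layer tree of $H$ has two root paths whose removal leaves components with at most $2/3$ of the vertices. Call their union the \emph{skeleton}. Put $\theta=p/8$ and $\rho=\lceil\theta^{-1}\ln(c\lg n/p)\rceil$, for a large constant $c$. Draw an integer $g\ge0$ with $\Pr[g\ge j]=(1-\theta)^j$. Grow the skeleton in $H$ for $\min(g,\rho)$ rounds, and let $U$ be the result. Recurse on the components of $H-U$. The recursion has depth $O(\lg n)$.

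We divide $U$ into clusters as follows. The growth attaches each vertex of $U$ to a skeleton vertex, its \emph{foot}, whose layer in $H$ differs from its own by at most $3\rho$. Cut the layers into slabs of $\kappa=\lceil(12\rho+4)/p\rceil$ consecutive layers, with a uniformly random offset. For each slab, take the vertices of $U$ whose feet lie in it, and make each component of the subgraph they induce a cluster. These vertices are spanned by at most two trees, each formed by a connected part of the skeleton and the paths attached to it. So a slab yields at most two clusters, each spanned by one of these trees or by both and a joining edge. The $\alpha$-depth is $O(\kappa)=O(b/p^3)$.

Let $Z$ be an $\alpha$-short path, or the union of all $\alpha$-short paths through $x$. As long as no set $U$ meets $Z$, it stays within a single subgraph $H$. Once the growth reaches $Z$, two more rounds absorb it. Say that $Z$ is \emph{split} if the first $U$ that meets $Z$ does not contain it. Conditioned on $g$ being large enough to reach $Z$, the probability that it is too small to absorb $Z$ is at most $2\theta$. Allowing also for the truncation at $\rho$ in each call, $Z$ is split with probability at most $2\theta+O(\lg n)(1-\theta)^\rho\le p/2$.

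The layers of the feet of $Z\cap U$ differ by at most $6\rho+2$. They therefore lie in at most two slabs, and in a single slab with probability at least $1-p/2$. Since $Z$ is connected, (a) follows.

For (b), we show by induction on $|H|$ that the ends of an $\alpha$-short path $Q$ in $H$ are joined by a walk through at most $8$ clusters in expectation. The first $U$ that meets $Q$ does so in at most four clusters. Follow $Q$, and on entering one of them, skip to the last vertex of $Q$ in that cluster. What remains is at most five subpaths outside $U$, each within a component of $H-U$. There are none unless $Q$ is split, which has probability at most $1/10$. The expected number of clusters is thus at most $4+5\cdot8/10=8$.
\end{proof}

\subsection{The tree}

Put $p=1/(yh)$, let $D$ be as in Lemma~\ref{lem:partition}, and put $\Delta=D/p$. We define nested partitions from the top down. Level $h+1$ has the single cluster $V(G)$. For $i=h,\dots,1$, apply Lemma~\ref{lem:partition} at scale $\alpha_i$ to each cluster $K$ of level $i+1$. The resulting clusters are the \emph{children} of $K$, and they form level $i$.

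When $i<h$, we make one correction before continuing. A child of $K$ is \emph{live} if its distance in the quotient from the child containing the root of $\tau_K$ is at most $\Delta$. Every other child is replaced by singletons, whose vertices we call \emph{dissolved}. Finally, level $0$ consists of singletons. In a cluster $K$ of level $1$, we regard the root of $\tau_K$ as a live child and all other vertices as dissolved.

The tree $T$ connects the children of each cluster. For a cluster $K$ of level at most $h$, it contains one edge of $G$ for each edge of a breadth-first tree on the live children, and the edge from each dissolved vertex to its parent in $\tau_K$. The clusters of level $h$ are connected arbitrarily. Thus every cluster induces a subtree of $T$, and the following holds.
\begin{quote}
$(*)$ Contract the children of $K$ in $T[K]$. The path from any child to the child containing the root of $\tau_K$ consists of a subpath of a root path of $\tau_K$, through dissolved vertices, followed by at most $\Delta+1$ live children.
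\end{quote}

A vertex $v$ is \emph{good} if, for each $1\le i\le h$, its cluster of level $i$ contains all $\alpha_i$-short paths through $v$. Suppose that this holds above level $i$, and let $K$ be the cluster of $v$ at level $i+1$. If $i<h$, the root path of $v$ in $\tau_K$ has $\alpha_i$-depth $O(D)$. By Lemma~\ref{lem:partition}(b) and Markov's inequality, $v$ is dissolved with probability $O(D/\Delta)=O(p)$. Together with Lemma~\ref{lem:partition}(a), this shows that $v$ fails to be good with probability $O(hp)=O(1/y)$.

\subsection{Groups and barriers}

Put $t=\lceil yh^2\Delta D\rceil$, and let $S$ be a set of more than $t$ sites. We mark vertices and faces in three steps.
\begin{enumerate}
\item Let $Y_0$ consist of the root and the vertices given by Lemma~\ref{lem:split} for the sites in $T$. The sites in each component of $T-Y_0$ form a group.
\item Let $M$ be the closure in $T^*$ of the faces incident to $Y_0$.
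\item Let $Y\supseteq Y_0$ be the closure in $T$ of the vertices of the faces in $M$. The components of $T-Y$ are called \emph{branches}.
\end{enumerate}
Degrees are bounded, so these sets have size $O(|S|/t)$, as does the set of groups. The breakpoints are the corners of the vertices of $Y$. They are derived from $S$.

Every cell other than a breakpoint lies in one branch. The corners of a branch form at most two cyclic intervals, and none of them lies in a face of $M$. Hence they lie in at most two components of $T^*-M$. Symmetrically, the corners of a component of $T^*-M$ lie in at most two components of $T-Y_0$. For each cell in a branch we list the at most four groups found in this way. They include the group that contains the sites of the branch itself.

Call a cluster \emph{special} if it contains a vertex of $Y$. The maximal non-special clusters partition $V(G)\setminus Y$, and each lies in one branch. Form a spanning tree $T'$ from $T$ by replacing $T[A]$ with $\tau_A$ for every maximal non-special cluster $A$. Each branch is still connected in $T'$, and edges that are not inside a branch are unchanged. Let $\Phi$ and $\Phi'$ be the smallest subtrees containing $Y$ of $T$ and of $T'$, respectively. We call $\Phi'$ the \emph{barrier}. The next two lemmas show that it separates almost as well as $\Phi$, and that it is made of few short paths.

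\begin{lemma}\label{lem:separate}
If some path from $u$ to a site $v$ avoids $\Phi'$, then the group of $v$ is listed for the cell of $\tm(u)$.
\end{lemma}
\begin{proof}
Neither $u$ nor $v$ is in $Y$. We may assume that they lie in different branches. Let $e$ be an edge of $T^*$ incident to a face of $M$. Both its endpoints in $G$ belong to $Y$. Let $C_e$ and $C'_e$ be its fundamental cycles in $T$ and in $T'$. They pass through the same branches, and differ only inside them. So their symmetric difference is a disjoint union of subgraphs $E_\beta\subseteq G[\beta]$ with even degrees, one for each branch $\beta$ that they pass through.

For such a branch, $T-\beta$ has two components, and $e$ joins them. Hence $G-\beta$ is connected. Color the faces with two colors, so that the color changes exactly across the edges of $E_\beta$. All faces around a vertex outside $\beta$ have the same color. By connectivity, so do all faces incident to vertices outside $\beta$. Call a face \emph{mixed} if its vertices do not all lie in one branch. We have shown that no $E_\beta$ separates two mixed faces. Therefore two mixed faces are separated by $C_e$ if and only if they are separated by $C'_e$.

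Let $f$ be a face of the first edge of the path that leaves the branch of $u$. Let $f'$ be a face of the last edge of the path that enters the branch of $v$. Both faces are mixed, and neither is in $M$. The path avoids every $C'_e$, so no $C'_e$ separates $f$ from $f'$. Hence no $C_e$ does. This means that the path from $f$ to $f'$ in $T^*$ uses no edge incident to $M$. Thus one component of $T^*-M$ has corners both in the branch of $u$ and in the branch of $v$, and the group of $v$ is listed.
\end{proof}

\begin{lemma}\label{lem:cover}
For $1\le i\le h$, the vertices of $\Phi'$ that lie in special clusters of level $i$ can be covered by $O(i|Y|\Delta D)$ $\alpha_i$-short paths.
\end{lemma}
\begin{proof}
At level $0$ these vertices are just $Y$. By induction, it suffices to cover the vertices of $\Phi'$ in non-special children of special clusters of level $i$ by $O(|Y|\Delta D)$ paths. The trees $\Phi$ and $\Phi'$ meet the same such children, and leave them by the same edges.

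Every vertex of $\Phi$ outside $Y$ has degree two in $\Phi$. So a non-special cluster that meets $\Phi$ is left by exactly two edges of $\Phi$. Contract all clusters of level $i$ in $\Phi$. The result is a tree with at most $|Y|$ special nodes, and its other nodes have degree two. The degrees of the special nodes therefore sum to at most $2|Y|$.

Call a child of a special level-$i$ cluster $K$ a \emph{terminal} if it is special, or contains an endpoint of an edge of $\Phi$ that leaves $K$. There are at most $3|Y|$ terminals in total. Every child of $K$ that meets $\Phi$ lies on the path described in $(*)$ for some terminal. The dissolved vertices on one such path are covered by $D$ $\alpha_i$-short paths. The path also has at most $\Delta+1$ live children. If such a child $A$ is not special, then $\Phi'\cap A$ is empty or a path in $\tau_A$, and is covered by $2D$ $\alpha_i$-short paths.
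\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Let $X$ consist of the sites that are not good and, for each $i$, the $(\eps\alpha_i/4)$-witnesses of the paths in Lemma~\ref{lem:cover}. Its expected size is $O(|S|/y)+O(h^2\Delta D|S|/t)=O(|S|/y)$.

Let $\pi$ be a shortest path from $u$ to a nearest site $v$, and let $d$ be its length. If $v$ is not good, then $v\in X$ and we are done. Otherwise take the least $i$ with $d\le\alpha_i$, so that $d\ge\alpha_i/4$. The path $\pi$ lies in a single cluster $K$ of level $i$. If $K$ is not special, then $u$ and $v$ lie in the same branch, and the group of $v$ is listed. If $\pi$ avoids $\Phi'$, the group of $v$ is listed by Lemma~\ref{lem:separate}. In the remaining case, $\pi$ meets one of the paths of Lemma~\ref{lem:cover}, and a witness in $X$ is within distance $d+\eps\alpha_i/4\le(1+\eps)d$ of $u$.
\end{proof}

\section{Vertex-Label Distance Oracle}\label{sec:oracle}

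An \emph{oracle for $S$} receives a vertex $u\notin S$ and returns a value between $\delta(u,S)$ and $(1+O(\eps))\delta(u,S)$. We construct one for small sets, and a less compact one for arbitrary sets, and then combine them. They use \emph{shared} structures, which depend only on $G$ and are stored once. Every finite value that they compute comes from applying Lemma~\ref{lem:vv} to $u$ and a site. Hence they never underestimate, and we need only prove the upper bound for finite distances.

\subsection{Small sets of sites}

\begin{lemma}\label{lem:small}
There are random shared structures of $O(nB)$ bits such that every set $\Lambda$ of $B^{O(1)}$ sites has an oracle with query time $O(b)$. Its size is $O(|\Lambda|B)$ bits in expectation, and is always $O(|\Lambda|Bb)$ bits.
\end{lemma}
\begin{proof}
For a coarse scale $\alpha$, the scales from $\alpha$ to $2^b\alpha$ form a \emph{block}. We share the structure of Lemma~\ref{lem:vv}, the layer tree of $G$ at every fine scale, and, for every block, a tree from Lemma~\ref{lem:reduce} with $h=b+1$ and $y=5b$. For these parameters the bound on the group size is $t_0=b^{O(1)}$. There are $O(B/\sigma)$ trees. Stored by Lemma~\ref{lem:keys}, they take $O(nB)$ bits, because $\sigma=\Theta(\lg b)$.

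The oracle keeps $\Lambda$ in an array, and refers to its sites by indices of $O(b)$ bits. It has three further parts.
\begin{enumerate}
\item For each coarse scale $\alpha$, it stores the breakpoints and candidates of Lemma~\ref{lem:cells}, with $t=1$ and $\eta=\eps\alpha$, and the index of Lemma~\ref{lem:pred}. This takes $O(|\Lambda|b)$ bits per coarse scale. Applying Lemma~\ref{lem:vv} at scale $2\alpha$ to the candidates gives a scale-$\alpha$ estimate of $\delta(u,\Lambda)$ in constant time.

\item For each block, it stores the exceptional set, groups, breakpoints and lists of Lemma~\ref{lem:reduce}. If $|\Lambda|\le t_0$, then $\Lambda$ is the only group and there is no exceptional set. We call the groups and the exceptional set \emph{sublists}, and store each as an array of indices into $\Lambda$. This takes $O(|\Lambda|b)$ bits per block.

\item For each sublist $\Lambda'$ and each fine scale $\alpha$ in its block, it stores the breakpoints and candidates of Lemma~\ref{lem:cells} for $\Lambda'$, with $t=2^\sigma$ and $\eta=\eps\alpha/2^{\sigma+2}$. If $|\Lambda'|\le2^\sigma$, nothing is stored and all its sites are candidates. Each cell has $O(2^\sigma)$ candidates, so $O(|\Lambda'|)$ indices into $\Lambda'$ suffice. For a group, an index has $O(\lg b)$ bits, and we locate cells by binary search. For the exceptional set, we spend $O(b)$ bits per index and locate cells by Lemma~\ref{lem:pred}.
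\end{enumerate}
A block has $O(b/\sigma)$ fine scales. So part 3 takes $O(b)$ bits per block for each site in a group, and $O(b^2)$ for each exceptional site. The expected number of exceptional sites is $O(|\Lambda|/b)$ per block. Summing over the $B/b$ blocks gives both space bounds. We pad the entries of a sublist for different scales to the same size, so that one relative pointer of $O(b)$ bits per sublist suffices.

A query first performs a binary search in part 1. In $O(b)$ time it finds a coarse $\alpha$ with $\alpha/4<\delta(u,\Lambda)\le2^b\alpha/2$. It then locates $\tm(u)$ among the breakpoints of this block, by binary search in $O(b)$ time. This yields at most five sublists. One of them, $\Lambda'$, satisfies
\[
\alpha/4<\delta(u,\Lambda')\le(1+\eps)\delta(u,\Lambda)\le2^b\alpha .
\]

For each of these sublists, the query performs a binary search over the fine scales of the block. An estimate from part 3 takes $O(2^\sigma+\lg b)$ time, and there are $O(\lg b)$ steps. For $\Lambda'$, the search ends at a fine scale $\alpha'$ with $\alpha'/2^{\sigma+2}<\delta(u,\Lambda')\le\alpha'$. One of the $O(2^\sigma)$ candidates at this scale is within distance $(1+\eps)\delta(u,\Lambda')$ of $u$. We apply Lemma~\ref{lem:vv} to each candidate at each of the $O(\sigma)$ scales between $\alpha'/2^{\sigma+2}$ and $2\alpha'$, and return the least value found over all the sublists. This last phase takes $O(2^\sigma\lg b)=O(b)$ time.
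\end{proof}

\subsection{Arbitrary sets, with extra space}

\begin{lemma}\label{lem:fat}
There are an absolute constant $c_0\ge1$ and shared structures of $O(nB)$ bits such that every set $X$ of sites has an oracle of $O(|X|B^{c_0})$ bits with query time $O(b)$.
\end{lemma}
\begin{proof}
Let $\alpha_j=2^{jb}$. For each $1\le j\le B/b$, apply Lemma~\ref{lem:partition} to $G$ at scale $\alpha_j$ with $p=1/B$. Choose one partition in which all but $2n/B$ vertices satisfy the event in (a). Then choose $O(\lg n)$ more, each of which serves at least half of the remaining vertices. Every $u$ now has a \emph{home cluster} $K_j(u)$ that contains all $\alpha_j$-short paths through $u$. Its \emph{key} consists of the partition, the root of this cluster, and $\tm(u)$ in the tour of the cluster's tree. Keys for the first partition are stored by Lemma~\ref{lem:keys}, and the others in a dictionary. Over all $j$ this takes $O(nB)$ bits.

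Fix $X$ and one of the partitions at scale $\alpha_j$. Let $U$ be the union of its clusters that contain a site, and record these clusters in a dictionary. Extend their trees $\tau_K$ by a shortest-path forest out of $U$, and then arbitrarily, to a spanning forest $F$ with at most $|X|$ trees. Complete $F$ to a spanning tree $T$ by adding \emph{links}. Let $M$ be the closure in $T^*$ of all faces incident to a site or to a link. Then $|M|=O(|X|)$.

Let $R$ be a region. If it is not a single face of $M$, no link borders it. In either case $|Y(R)|\le6$, where $Y(R)$ is defined with respect to $F$. Consider a root path in $F$ of a vertex of $Y(R)$, and a scale $\alpha\ge\alpha_{j-1}$. The path starts in some $\tau_K$, and this part is covered by $O(2^bD)$ $\alpha$-short paths. It continues along a shortest path out of $U$, of which we take the longest $\alpha$-short prefix. Let $\Lambda_R$ consist of the $\eps\alpha$-witnesses of all these paths, over all such $\alpha$ and all vertices of $Y(R)$. Then $|\Lambda_R|=B^{O(1)}$, and we store an oracle for it by Lemma~\ref{lem:small}.

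Suppose that $u\in U$ has a corner in $R$, and that $\alpha_{j-1}\le d=\delta(u,X)<\infty$. Let $\alpha$ be the least scale with $d\le\alpha$. Every site is incident to a face outside $R$. By Lemma~\ref{lem:frame}, a shortest path from $u$ to $X$ meets a root path of $Y(R)$ at some vertex $q$. Since $\delta(U,q)\le\alpha$, the vertex $q$ lies on one of the paths chosen for $\alpha$. Hence $\delta(u,\Lambda_R)\le d+\eps\alpha\le(1+2\eps)d$.

It remains to find $R$ without storing $T$. The corners of the faces of $M$ cut the tour of $T$ into $O(|X|)$ cells. Each cell lies in one region. It also lies in one tree of $F$, since the faces of all links are in $M$. Restricted to the corners of $U$, the cells therefore give $O(|X|)$ intervals in the tours of the trees $\tau_K$. Store their first keys in a $y$-fast trie, with pointers to the oracles for the sets $\Lambda_R$. Over all $O(B\lg n)$ partitions, the space is $O(|X|B^{c_0})$ bits for an absolute constant $c_0$. Here we use the worst-case bound of Lemma~\ref{lem:small}.

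If $K_{B/b}(u)$ contains no site, a query returns $\infty$. Otherwise it finds, by binary search, an index $j$ such that $K_j(u)$ contains a site, and either $j=1$ or $K_{j-1}(u)$ contains none. In both cases $\delta(u,X)\ge\alpha_{j-1}$. One predecessor search with the key of $u$ gives $R$, and we query $\Lambda_R$. The total time is $O(b)$.
\end{proof}

\subsection{The complete oracle}

Draw a tree $T$ from Lemma~\ref{lem:reduce} for all scales from $1$ to $2^B$, with $y=B^{c_0}$, independently of the shared structures. Its bound on the group size is $t=B^{O(1)}$. Store $\tm(u)$ explicitly for every $u$.

Let $S$ be the set of vertices with some label. If $|S|\le t$, we store it by Lemma~\ref{lem:small}. Otherwise we apply Lemma~\ref{lem:reduce}. We store each group by Lemma~\ref{lem:small}, the exceptional set by Lemma~\ref{lem:fat}, and the breakpoints in a $y$-fast trie. A query locates $\tm(u)$, asks the exceptional set and the at most four listed groups, and returns the least answer. This takes $O(b)$ time and has stretch $1+O(\eps)$.

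The groups are disjoint, so their expected size is $O(|S|B)$ bits in total. The oracle for the exceptional set has expected size $O(B^{c_0}|S|/y)=O(|S|)$ bits. Summing over the labels and adding the shared structures gives $O(nB)$ bits in expectation. Correctness and query time hold for every outcome of the random choices. All constructions take expected time polynomial in $n$ and $B$, and we repeat them until the size is at most twice its expected bound. Dividing $\eps$ by a constant gives our main result.

\begin{theorem}\label{thm:main}
Fix $\eps>0$. Every vertex-labeled directed planar graph with $n$ vertices and arc lengths between $1$ and $N$ has a $(1+\eps)$-stretch \spacetime{O(n)}{O(\lg\lg(nN))} vertex-label distance oracle. Both bounds hold in the worst case, with words of $\Theta(\lg(nN))$ bits. The oracle can be constructed in expected time polynomial in $n$ and $\lg N$.
\end{theorem}

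\section{Lower Bounds}

An oracle returns $0$ exactly when the queried vertex has the queried label. It therefore determines the labeling, and needs $\Omega(n\lg n)$ bits when there are $n$ possible labels. This is $\Omega(n)$ words for $N=n^{O(1)}$.

For the query time, we show that approximation does not avoid the predecessor bound known for exact queries in trees~\cite{GLMW}. A \emph{rank query} $(i,\lambda)$ on a string asks for the number of occurrences of $\lambda$ among its first $i$ symbols. Consider strings of length $n$ over an alphabet of size $n$, and words of $w$ bits. Belazzougui and Navarro~\cite{BN}, building on P\u{a}tra\c{s}cu and Thorup~\cite{PT}, proved that space $nw^{O(1)}$ forces rank queries to take $\Omega(\lg(\lg n/\lg w))$ time.

\begin{theorem}\label{thm:lower}
Let the word size be between $\lg n$ and $\lg^{O(1)}n$. A vertex-label oracle with constant stretch and $n\lg^{O(1)}n$ space has query time $\Omega(\lg\lg n)$, even on directed paths with unit lengths.
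\end{theorem}
\begin{proof}
Let $c$ be the stretch. Given a string, form a path on its positions with arcs from $i$ to $i-1$, and label each position by its symbol. For each dyadic interval of positions and each symbol that occurs in it, store in a dictionary the rank of the last such occurrence. This takes $O(n\lg n)$ words.

For a rank query $(i,\lambda)$, let $\tilde d$ be the answer of the oracle. If it is infinite, the rank is zero. Otherwise $d\le\tilde d\le cd$, where $i-d$ is the last occurrence of $\lambda$ up to $i$. Let $k$ be the largest power of two that is at most $\max(1,\tilde d/c)$. The dyadic interval of length $k$ that contains $i-d$ lies within $[1,i]$. There are $O(c)$ dyadic intervals of length $k$ that lie within $[1,i]$ and meet $[i-\tilde d,i]$. The rightmost one in which $\lambda$ occurs gives the rank. So a rank query costs one oracle query and constant additional time.
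\end{proof}

\section{Concluding Remarks}

For fixed $\eps$ and polynomially bounded lengths, Theorems~\ref{thm:main} and~\ref{thm:lower} settle the space and query time of approximate vertex-label oracles in directed planar graphs. They are $\Theta(n)$ words and $\Theta(\lg\lg n)$ time, just as for a path. The query time remains optimal for $N\le2^{\lg^{O(1)}n}$. For larger $N$ we do not know whether $\lg\lg(nN)$ can be replaced by $\lg\lg n$.

\paragraph{Related problems}
Our preprocessing computes shortest paths in the whole graph for each set of sites. It would be interesting to recover the near-linear construction time of~\cite{MS} without giving up linear space. Theorem~\ref{thm:lower} does not apply to vertex-vertex queries, and the question of Le and Wulff-Nilsen~\cite{LW}, whether directed planar graphs admit linear space together with constant query time, remains open. Lemma~\ref{lem:vv} shows that it would suffice to approximate the distance within a constant factor under the same bounds.

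\end{document}
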